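# Beyond the constant term: high-SNR expansions for MIMO optical intensity channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Moser, Wang and Wigger determined the capacity of the peak- and average-limited MIMO optical channel up to o(1) as the peak power A tends to infinity. We determine the following terms. Above their average-power threshold we obtain all orders: the exponential of the capacity is a polynomial in A, up to an error O(exp(−cA^{2/3})). Below the threshold we find the exact coefficients of 1/A, 1/A² and 1/(A² log A). The last coefficient is explicit, and it is positive for generic channels with more transmit than receive antennas. Their capacity therefore has no full asymptotic expansion in powers of 1/A.

## 1. Introduction

Let $\mathsf H$ be a real $n\times m$ matrix of rank $n$, with columns $\mathsf h_j$. Every nonzero channel matrix reduces to this case [1, App. A]. For fixed $\alpha>0$, let $\mathsf C(A)$ be the capacity, in nats, of
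$$Y=\mathsf HX+Z,\qquad Z\sim N(0,I_n),\qquad X\in[0,A]^m,\qquad \mathbb E\|X\|_1\le\alpha A .$$
Put
$$K=\mathsf H[0,1]^m,\qquad \mathcal E(z)=\min\{\|x\|_1: x\in[0,1]^m,\ \mathsf Hx=z\},\qquad \alpha_{\rm th}=\frac1{|K|}\int_K\mathcal E .$$
The minimum energy $\mathcal E$ is the value of a linear program, so it is convex and piecewise affine. As in [1], minimum-energy signalling gives
$$\mathsf C(A)=\max\{h(\bar X+Z):\bar X\in AK,\ \mathbb E\,\mathcal E(\bar X/A)\le\alpha\}-\tfrac n2\log 2\pi e. \tag{1}$$

### Previous results

In Lagrangian form, the high-SNR theorem of [1] is
$$\mathsf C(A)=n\log\frac A{\sqrt{2\pi e}}+\min_{\mu\ge0}F_0(\mu)+o(1),\qquad F_0(\mu)=\mu\alpha+\log\int_Ke^{-\mu\mathcal E}.$$
The upper and lower bounds in [1] differ at order $1/A$. Expansions up to the constant term are also known for scalar, MISO and full-column-rank channels [2–4], and under other average-power constraints [5, 6]. Upper bounds in terms of intrinsic volumes appear in [7, 8].

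The sharpest result we know concerns the scalar channel with only a peak constraint. Fan, Zou, Gao and Wang [9, Thm. 1.3] proved that, for inputs in $[0,A]$,
$$\sqrt{2\pi e}\,e^{\mathsf C}=A+2\kappa+O(e^{-cA^{2/3}}),\qquad 0.90<\kappa\le\sqrt{\pi e/2}. \tag{2}$$
Their name for $\kappa$ is $\alpha_*$. We know of no earlier determination of even the $1/A$ term for a general MIMO channel, or under an active average-power constraint.

### New results

A *ridge* is an $(n-2)$-dimensional face $R$ of $K$; its interior dihedral angle is $\theta_R$. A *cell* is a maximal $n$-dimensional polytope in $K$ on which $\mathcal E$ is affine. A *wall* is a common facet $W$ of two cells, and $J_W>0$ is the length of the jump of $\nabla\mathcal E$ across it. Faces carry the Hausdorff measure of their dimension, which is counting measure for points.

Besides $\kappa$, the results involve a universal constant $\kappa_1$ and a universal function $\omega$. All three are defined in (16) through problems in one and two dimensions. We do not have closed forms for them.

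**Theorem 1.** Let $\alpha>\alpha_{\rm th}$. There is a polynomial $P_K$ of degree $n$ such that
$$(2\pi e)^{n/2}e^{\mathsf C(A)}=P_K(A)+O(e^{-cA^{2/3}})$$
for some $c>0$. Its leading terms are
$$P_K(A)=|K|A^n+\kappa\,|\partial K|\,A^{n-1}+\sum_R\omega(\theta_R)|R|\,A^{n-2}+\cdots .$$
The same holds for the channel $\bar X+Z$ with the sole constraint $\bar X\in AK$, for every $n$-dimensional convex polytope $K$.

The case $n=1$ is (2). For the other regime, write $f=e^{-\mu\mathcal E}$, let $\partial_{\mathbf n}$ be the outward normal derivative, and define these functions of $\mu$:
$$a_0=\int_Kf,\qquad B=\sum_WJ_W\int_Wf,\qquad a_1=\kappa\int_{\partial K}f,\qquad a_2=\kappa_1\int_{\partial K}\partial_{\mathbf n}f+\sum_R\omega(\theta_R)\int_Rf,$$
$$F_1=\frac{a_1}{a_0},\qquad F_2=\frac{a_2+\mu B/2}{a_0}-\frac{F_1^2}2,\qquad F_3=\frac{\pi^2}{3}\,\frac{\mu B}{a_0}.$$

**Theorem 2.** Let $0<\alpha<\alpha_{\rm th}$, and let $\mu_*>0$ be the minimizer of $F_0$. With all functions evaluated at $\mu_*$,
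$$\mathsf C(A)=n\log\frac A{\sqrt{2\pi e}}+F_0+\frac{F_1}A+\Big(F_2-\frac{(F_1')^2}{2F_0''}\Big)\frac1{A^2}+\frac{F_3}{A^2\log A}+O\Big(\frac{\log\log A}{A^2\log^2A}\Big).$$
Moreover $F_3(\mu_*)>0$, unless some vector $\lambda$ satisfies $\lambda\cdot\mathsf h_j=1$ for all nonzero columns.

For $\alpha=\alpha_{\rm th}$ the expansion holds with $\mu_*=0$ and with $F_1'$ replaced by $\min(F_1',0)$.

When $m>n$, such a $\lambda$ generically does not exist. For example, a MISO channel with gains $\mathsf h_1\ge\dots\ge\mathsf h_m>0$ has
$$a_1=\kappa(1+e^{-m\mu}),\qquad B=\sum_{j<m}(\mathsf h_{j+1}^{-1}-\mathsf h_j^{-1})e^{-j\mu}.$$

### Method

Section 3 proves that, in every dimension, the optimal output density depends only locally on the input set. Testing the optimality conditions against a broad Gaussian weight is the method of the scalar flatness estimates in [9, 10]. Those estimates compare the optimizer with a constant away from the boundary. We must compare two optimizers along a shared boundary, beyond which both densities decay, and for this we prove a weighted inequality of Plancherel–Pólya type.

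Section 4 deduces Theorem 1 by inclusion–exclusion, in the spirit of the Brianchon–Gram relation. Section 5 finds the logarithmic term. It is achieved by placing the input, near each wall, on parallel hyperplanes spaced about $2\pi/\sqrt{\log A}$ apart. A Beurling–Selberg majorant gives the matching converse.

Throughout, $\phi$ is the standard Gaussian density in the relevant dimension, and $c,C$ are positive constants that may change from line to line.

## 2. The variational problem

Let $\Omega\subset\mathbb R^n$ be nonempty, compact and convex, and let $w$ be continuous on $\Omega$. For a finite measure $\nu\ge0$ on $\Omega$, with $p=\phi*\nu$, put
$$\Phi(\nu)=\int(p-p\log p)\,dy+\int w\,d\nu,\qquad M(\Omega,w)=\sup_\nu\Phi(\nu).$$
Optimizing over the total mass of $\nu$ gives
$$\log M(\Omega,w)=\max_{X\in\Omega}\,[h(X+Z)+\mathbb Ew(X)]. \tag{3}$$
The maximizer exists by weak compactness and is unique by strict concavity. It satisfies $M=\nu(\Omega)=\int p$. Adding a point mass to $\nu$, and rescaling $\nu$, give the usual conditions [11]:
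$$\phi*\log p\ge w\ \text{ on }\Omega,\quad\text{with equality on }\operatorname{supp}\nu. \tag{4}$$

Let $\rho>0$ be integrable with $|\log\rho(y)|\le C(1+|y|^2)$, and put $D(p\|\rho)=\int(p\log\frac p\rho-p+\rho)\ge0$. By Fubini's theorem, every $\nu$ satisfies
$$\Phi(\nu)=\int\rho-D(\phi*\nu\|\rho)+\int(w-\phi*\log\rho)\,d\nu. \tag{5}$$
In particular, (4) is also sufficient for optimality. For $w=0$ we write $\nu_\Omega$ and $p_\Omega$ for the optimizer and its output.

Let $\pi(y)$ be the nearest point of $\Omega$ to $y$, and let $d(y)=|y-\pi(y)|$.

**Lemma 3.** With constants depending only on $n$ and a bound for $|w|$, the optimizer has mass at most $C$ in every unit ball. It has mass at least $c$ in $B(x,C)$ for every $x\in\Omega$. Also,
$$ce^{-d^2/2-Cd}\le p\le Ce^{-d^2/2}, \tag{6}$$
$$\big|\nabla(\log p+d^2/2)(y)\big|\le\frac1{p(y)}\int|x-\pi(y)|\,\phi(y-x)\,d\nu(x)\le C\sqrt{1+d(y)}. \tag{7}$$

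*Proof.* The mass bounds are proved as in the scalar case [9, Lemma 3.1]. If a unit ball has mass $t$ and contains $x_0\in\operatorname{supp}\nu$, then $p(y)\ge ct\,e^{-(|y-x_0|+2)^2/2}$. Equality in (4) at $x_0$ then gives $t\le C$.

For $x\in\Omega$, Jensen's inequality and (4) give $\phi*\phi*\nu(x)\ge c$. Together with the upper mass bound, this gives $\nu(B(x,C))\ge c$. Taking $x=\pi(y)$ proves the lower bound in (6).

By convexity, $|y-x|^2\ge d^2+|x-\pi(y)|^2$ for $x\in\Omega$. Hence
$$\int e^{|x-\pi(y)|^2/4}\phi(y-x)\,d\nu(x)\le Ce^{-d^2/2}\le Ce^{Cd}p(y).$$
This gives the upper bound in (6). By Jensen's inequality it also gives the second inequality in (7). The first follows by differentiation, since $\nabla(d^2/2)=y-\pi(y)$. ∎

## 3. Locality

**Theorem 4.** If nonempty compact convex sets $\Omega_1,\Omega_2\subset\mathbb R^n$ agree in $B(y_0,r)$, then
$$|p_{\Omega_1}(y_0)-p_{\Omega_2}(y_0)|+|\nabla p_{\Omega_1}(y_0)-\nabla p_{\Omega_2}(y_0)|\le Ce^{-cr^{2/3}},$$
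where $c$ and $C$ depend only on $n$.

*Proof.* Take $y_0=0$ and $r$ large, and put $T=r^{1/3}$. Write $\nu_i,p_i,d_i$ for the objects attached to $\Omega_i$, and set
$$q=p_1-p_2,\qquad S=p_1+p_2,\qquad g=\log(p_1/p_2),\qquad U_i=\phi*\log p_i .$$
The function $q$ is entire, and for real $x,b$,
$$|q(x+ib)|\le S(x)e^{|b|^2/2}. \tag{8}$$
We will fix a small $\delta=\delta(n)\le1/2$. Call a quantity *negligible* if it is $O(e^{-cT^2})$, with constants that may depend on $\delta$. All other constants in this proof are independent of $\delta$.

If $d_1(0)>T$, then $d_2(0)>T$ too, and Lemma 3 gives the result. Otherwise $d_i(y)\le T+|y|$. Then $|g|$ and $|U_i|$ are at most $C(T^2+|y|^2)$, and $d_1=d_2=:d$ on $B(0,r/3)$. Let
$$G=\{y:|y|\le r/4,\ d(y)\le T\}.$$
By (7), within distance $2T$ of $G$,
$$|\nabla(\log S+d^2/2)|\le C\sqrt T,\qquad|\nabla\log S|\le CT. \tag{9}$$

**Step 1: testing the optimality conditions.** Put
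$$\varepsilon=\delta^2T^{-4},\qquad\tau=1-\varepsilon,\qquad\psi(y)=e^{-\varepsilon|y|^2/2},\qquad\chi(x)=\tau^{-n/2}e^{-\varepsilon|x|^2/(2\tau)} .$$
Let $\phi_\tau$ be the Gaussian density of variance $\tau$. Direct calculation gives
$$\phi(y-x)\chi(x)=\psi(y)\phi_\tau(\tau y-x),\qquad\phi_\tau(u)=\mathbb E\,\phi(u+i\sqrt\varepsilon Z).$$
Therefore $\phi*(\chi(\nu_1-\nu_2))=\psi\tilde q$, where
$$\tilde q(y)=\mathbb E\,q(y-\varepsilon y+i\sqrt\varepsilon Z),\qquad|\tilde q(y)|\le CS(\tau y).$$
By (4),
$$\int\psi g\tilde q=\int\chi(U_1-U_2)\,d(\nu_1-\nu_2)=-\int\chi U_1\,d\nu_2-\int\chi U_2\,d\nu_1 .$$
The contribution of $B(0,r)$ to the right side is nonpositive, because the two sets agree there. The rest is negligible, because $\varepsilon r^2=\delta^2T^2$.

The integral of $\psi|g|(|q|+|\tilde q|)$ over the complement of $G$ is also negligible, by the decay of $\psi$ and by (6). Consequently
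$$E:=\int\psi gq\le\int_G\psi|g|\,|\tilde q-q|+\text{negligible}. \tag{10}$$

**Step 2: reduction to a maximal function.** Let
$$q^*(y)=\sup\{|q(y+\zeta)|:\zeta\in\mathbb C^n,\ |\zeta|\le1/T\}.$$
By (8) and (9), $q^*\le CS$ on $G$. For $y\in G$ and $|Z|\le T$ we have $|-\varepsilon y+i\sqrt\varepsilon Z|\le2\delta/T$. Apply the Schwarz lemma on this event, and (8) on its complement. This gives
$$|\tilde q-q|\le4\delta q^*+\text{negligible}\quad\text{on }G.$$

Now $|q|/S=\tanh(|g|/2)$, so $q^2/S\le gq$ everywhere. At points of $G$ where $|g|\ge1$, we have $|g|q^*\le Cgq$. Where $|g|\le1$, we have $|g|q^*\le3(q^*)^2/S$. Thus (10) yields
$$E\le C\delta\Big(E+\int_G\psi\frac{(q^*)^2}S\Big)+\text{negligible}. \tag{11}$$

**Step 3: a weighted Plancherel–Pólya inequality.** We claim that
$$\int_G\psi\frac{(q^*)^2}S\le C\int\psi\frac{q^2}S+\text{negligible}. \tag{12}$$
By the submean inequality, $q^*(y)^2$ is at most $4^n$ times the average of $|q(y+\zeta)|^2$ over $|\zeta|\le2/T$. It therefore suffices to prove (12) with $q^*(y)$ replaced by $|q(y+a+ibe)|$, uniformly over real vectors $|a|\le2/T$, real unit vectors $e$, and $0<b\le2/T$.

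Let $\lambda$ be harmonic measure from the point $ib$ in the half-disc $\{|z|<T,\ \operatorname{Im}z>0\}$. It is symmetric about the imaginary axis. The arc has mass $\frac4\pi\arctan(b/T)\le3T^{-2}$. On the diameter, $\lambda$ is dominated by the Poisson measure $b\,dt/(\pi(t^2+b^2))$. Hence
$$\int\operatorname{Re}z\,d\lambda=0,\qquad\int|\operatorname{Re}z|\,d\lambda\le CT^{-1}\log T .$$

Fix $y\in G$ and put $x=y+a$. By (9), on the segment $x+[-T,T]e$ the function $\log S$ is the concave function $-d^2/2$ plus a $C\sqrt T$-Lipschitz function. So
$$\int\log S(x+e\operatorname{Re}z)\,d\lambda\le\log S(x)+C. \tag{13}$$
Let $Q(z)=|q(x+ze)|^2/S(x+e\operatorname{Re}z)$. Subharmonicity of $\log|q(x+ze)|$ and (13) give
$$\log Q(ib)\le\int\log Q\,d\lambda+C .$$
On the arc, $Q\le Ce^{T^2}$ by (8). Replacing $Q$ there by $e^{-T^2}$ therefore lowers the integral by at most $C$. After this replacement, Jensen's inequality gives
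$$\frac{|q(x+ibe)|^2}{S(x)}\le C\int_{-T}^T\frac{q^2}S(x+te)\,\lambda(dt)+Ce^{-T^2}.$$
We have $S(x)\le CS(y)$ by (9). We also have $\psi(y)\le C\psi(x+te)$, because $\varepsilon rT\le1$. Multiply by $\psi(y)$ and integrate over $y\in G$. Since $\lambda$ does not depend on $y$, this proves (12).

**Step 4: conclusion.** By (11) and (12), $E\le C\delta E+\text{negligible}$. Choose $\delta$ with $C\delta\le1/2$. Then $E$ is negligible, and so is $\int_{B(0,1)}q^2\le CE$. Each derivative of $q$ is uniformly bounded, by the mass bound in Lemma 3. Interpolation now shows that $q(0)$ and $\nabla q(0)$ are negligible. ∎

**Unbounded sets.** For nonempty closed convex $\Omega$, define
$$p_\Omega=\lim_{R\to\infty}p_{\Omega\cap\bar B(0,R)} .$$
By Theorem 4 the limit exists locally in $C^1$ and does not depend on the exhaustion. It is covariant under isometries and still satisfies (6) and Theorem 4.

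Translation invariance makes $p_{\mathbb R^n}$ constant. Passing to the limit in the equality in (4), at support points within distance $C$ of the origin, shows that $p_{\mathbb R^n}=1$. Products of optimizers satisfy (4), so $p_{\Omega\times\mathbb R^k}=p_\Omega\otimes1$. Comparison with $\mathbb R^n$ gives
$$|p_\Omega(y)-1|+|\nabla p_\Omega(y)|\le Ce^{-cr^{2/3}}\qquad\text{if }B(y,r)\subset\Omega. \tag{14}$$

## 4. Faces, and the proof of Theorem 1

Write $K=\bigcap_i\{z:u_i\cdot z\le\gamma_i\}$, with one unit normal $u_i$ for each facet $Q_i$. Abbreviate $p_A=p_{AK}$ and $\nu_A=\nu_{AK}$.

Let $\Pi_i=\{y:u_i\cdot y\le A\gamma_i\}$, with indicator $\mathbf 1_i$. Let $\Pi_J=\bigcap_{i\in J}\Pi_i$, with $\Pi_\emptyset=\mathbb R^n$. For each set $I$ of indices define
$$G_I=\sum_{J\subset I}(-1)^{|I\setminus J|}\,p_{\Pi_J}\prod_{i\in I\setminus J}\mathbf 1_i,\qquad T_I=G_I\prod_{i\notin I}\mathbf 1_i .$$
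Inclusion–exclusion gives $p_A=\sum_IT_I$, with $T_\emptyset=\mathbf 1_{AK}$. For $I\ne\emptyset$ we have
$$|G_I(y)|\le C\exp\Big(-c\max_{i\in I}|u_i\cdot y-A\gamma_i|^{2/3}\Big). \tag{15}$$
To see this, fix $i\in I$. If $y\in\Pi_i$, pair $J$ with $J\cup\{i\}$ and apply Theorem 4. If $y\notin\Pi_i$, the terms with $i\notin J$ vanish, and (6) bounds the others.

We can now define the universal quantities. Let $g_1=p_{(-\infty,0]}-\mathbf 1_{(-\infty,0]}$. Let $G^\theta$ be the function $G_{\{1,2\}}$ formed from two half-planes of $\mathbb R^2$ whose intersection is a wedge of angle $\theta$. Put
$$\kappa=\int g_1,\qquad\kappa_1=\int s\,g_1(s)\,ds,\qquad\omega(\theta)=2\kappa_1\cot\theta+\int_{\mathbb R^2}G^\theta. \tag{16}$$
These integrals converge by (15). The case $n=1$ of Theorem 1 identifies this $\kappa$ with the one in (2).

Let $Q_I=K\cap\bigcap_{i\in I}Q_i$. There are two cases.

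- If $Q_I=\emptyset$, the maximum in (15) is at least $c(A+|y|)$ on the support of $T_I$, by homogeneity and compactness. Hence $\int|T_I|=O(e^{-cA^{2/3}})$.
- If $Q_I\neq\emptyset$, use Hoffman's bound [12]: the distance to a nonempty polyhedron is at most a constant times the largest violation of its defining constraints. On the support of $T_I$, the maximum in (15) is then at least $c\operatorname{dist}(y,AQ_I)$. Hence $\int|T_I|=O(A^{\dim Q_I})$.

**Lemma 5.** The integral $\int p_A$ is a polynomial in $A$ plus $O(e^{-cA^{2/3}})$.

*Proof.* It suffices to treat $T_I$ when $I$ and $Q_I$ are nonempty. Fix $z_I\in Q_I$, and let $V=\bigcap_{i\in I}u_i^\perp$. By translation covariance,
$$G_I(Az_I+s+v)=g_I(s)\qquad(s\in V^\perp,\ v\in V),$$
where $g_I$ does not depend on $A$ and $|g_I(s)|\le Ce^{-c|s|^{2/3}}$. Thus $\int T_I=\int_{V^\perp}g_I(s)\,\mathcal V(A,s)\,ds$, where
$$\mathcal V(A,s)=\operatorname{vol}_V\{v\in V:\ u_i\cdot(Az_I+s+v)\le A\gamma_i\text{ for all }i\notin I\}.$$

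These slices are bounded polytopes with fixed normals, whose right-hand sides are linear in $(A,s)$. Their combinatorial type is determined by the signs of finitely many linear forms in $(A,s)$. For each sign pattern the vertices are linear in $(A,s)$. Triangulating shows that, for each sign pattern, $\mathcal V$ is a homogeneous polynomial of degree $\dim V$.

For fixed $s$, the sign pattern is constant on $A>C|s|$. On that range $\mathcal V(A,s)=\sum_kv_k(s)A^k$, with $|v_k(s)|\le C|s|^{\dim V-k}$. Also $\mathcal V\le C(A+|s|)^{\dim V}$ everywhere. Hence
$$\int T_I=\sum_kA^k\int g_Iv_k+O(e^{-cA^{2/3}}).\qquad∎$$

**Geometry of the cost.** Let $\ell_j$ be the affine function that equals $\mathcal E$ on the $j$th cell. Extend $\mathcal E$ to a bounded Lipschitz function on $\mathbb R^n$ that equals $\max_j\ell_j$ near $K$.

Let $\Gamma$ be the union of $\partial K$ and the walls. Let $\Sigma$ be the union of all faces of cells of dimension at most $n-2$; it is empty when $n=1$. The part of $\Gamma$ within distance $t$ of $\Sigma$ has $(n-1)$-dimensional measure $O(t)$. We also use the following fact.

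**(G)** Let $z\in\Gamma$, and consider the ball about $z$ of radius $c\min(1,\operatorname{dist}(z,\Sigma))$. If $z\in\partial K$, then $\mathcal E$ is affine on this ball. If $z$ lies on a wall $W$, the ball lies in $K$, and on it $\mathcal E$ is an affine function plus $J_W|s|/2$. Here $s$ is the signed distance to the hyperplane of $W$.

To verify (G), take a facet of the $j$th cell. The affine functions $\ell_j-\ell_k$ ($k\ne j$) and $\gamma_i-u_i\cdot z$ are nonnegative on it. Exactly one vanishes identically there, since all cells are full-dimensional. Each of the others is at least $c\min(1,\operatorname{dist}(z,\Sigma))$ on that facet.

From now on, all estimates are uniform for $\mu$ in a bounded subset of $[0,\infty)$.

**Lemma 6.** $\displaystyle\int p_A(y)f(y/A)\,dy=a_0A^n+a_1A^{n-1}+a_2A^{n-2}+O(A^{n-3}).$

*Proof.* The term $I=\emptyset$ gives $a_0A^n$.

The term $I=\{i\}$ equals $A^{n-1}\int g_1(s)\Psi_i(s/A)\,ds$. Here $\Psi_i(t)$ is the integral of $f$ over the slice
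$$\{z:\ u_i\cdot z=\gamma_i+t,\quad u_j\cdot z\le\gamma_j\text{ for }j\ne i\}.$$
Relative to $Q_i$, the side of this slice that corresponds to a ridge $R\subset Q_i$ moves outward by $t\cot\theta_R$. The remaining constraints affect a set of measure $O(t^2)$.

By (G), $f(z+tu_i)=f(z)+t\,\partial_{\mathbf n}f(z)+O(t^2)$ on $Q_i$, except on a set of measure $O(|t|)$ where the error is $O(|t|)$. Therefore, for small $t$,
$$\Psi_i(t)=\int_{Q_i}f+t\Big(\int_{Q_i}\partial_{\mathbf n}f+\sum_{R\subset Q_i}\cot\theta_R\int_Rf\Big)+O(t^2).$$
The range $|s|\ge cA$ can be ignored by (15). Integrating and summing over $i$ gives $a_1$ and the terms of $a_2$ that contain $\kappa_1$, since each ridge lies in two facets.

If $Q_I$ is a ridge $R$, then $|I|=2$, and $G_I$ is $G^{\theta_R}$ in the two normal coordinates. The integral of $f$ over the slice at displacement $t\in\mathbb R^2$ is $\int_Rf+O(|t|)$. This term therefore contributes $A^{n-2}\int G^{\theta_R}\int_Rf+O(A^{n-3})$.

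For every other $I$, the face $Q_I$ is empty or has dimension at most $n-3$. ∎

**Proof of Theorem 1.** By (3), the capacity without the average-power constraint is $\log\int p_A-\frac n2\log2\pi e$. Lemma 5 gives the polynomial, and Lemma 6 with $f=1$ gives its leading coefficients. This applies to any polytope $K$.

It remains to check the average-power constraint. The cost $\mathcal E$ is Lipschitz, and $\int|p_A-\mathbf 1_{AK}|=O(A^{n-1})$. Hence
$$\int\mathcal E(x/A)\,d\nu_A=\int\mathcal E(y/A)p_A(y)\,dy+O(A^{n-1})=A^n\int_K\mathcal E+O(A^{n-1}).$$
The normalized measure $\nu_A$ thus has mean cost $\alpha_{\rm th}+O(1/A)$. It is admissible in (1) when $\alpha>\alpha_{\rm th}$ and $A$ is large. ∎

## 5. Walls and the logarithmic term

Put
$$w(x)=-\mu\mathcal E(x/A),\qquad\rho=p_Ae^w,\qquad\Lambda=\log A,\qquad L=A/\Lambda^2 .$$

**Proposition 7.**
$$M(AK,w)=\int\rho+\mu BA^{n-2}\Big(\frac12+\frac{\pi^2}{3\Lambda}\Big)+O\Big(A^{n-2}\frac{\log\Lambda}{\Lambda^2}\Big).$$

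The proof occupies this section. Call a quantity *tiny* if it is $O(A^{-k})$ for every $k$. The *depth* of a point is its distance to the complement of $AK$.

### 5.1 Reduction to one wall at a time

Let $U_A=\phi*\log p_A$, which is nonnegative on $AK$, and let $b=w-\phi*w$. Identity (5) becomes
$$\Phi(\nu)-\int\rho=\int b\,d\nu-D(\phi*\nu\|\rho)-\int U_A\,d\nu. \tag{17}$$
On $\mathbb R$, let $\beta=\frac12(\phi*|\cdot|-|\cdot|)$. This function is nonnegative and has Gaussian decay. With $\hat\beta(k)=\int\beta(s)e^{-iks}ds$,
$$\hat\beta(k)=(1-e^{-k^2/2})/k^2,\qquad\int\beta=\tfrac12 .$$

For a wall $W$, use orthogonal coordinates $x=(x',s)$ with $AW\subset\{s=0\}$. Let $W'$ be the set of points of $AW$ at distance at least $C_0L$ from $A\Sigma$. Choose $C_0$ so that, after rescaling, (G) applies on $B(x',3L)$ for every $x'\in W'$. The slabs $W'\times[-L,L]$ are then disjoint and have depth at least $2L$. Moreover,
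$$\int_{W'}e^w=A^{n-1}\Big(\int_Wf+O(\Lambda^{-2})\Big). \tag{18}$$

Let $k_W$ be either $\mathbf 1_{W'}$ or its Gaussian convolution in the variable $x'$. For $n=1$, $k_W=1$. If $\nu$ is a measure on $AK$ with mass at most $C$ in each unit ball, then
$$\int b\,d\nu=\frac\mu A\sum_WJ_W\int\beta(s)k_W(x')\,d\nu+O(A^{n-2}\Lambda^{-2}). \tag{19}$$

Indeed, $w$ is $C/A$-Lipschitz and affine on each dilated cell. So on $AK$ the integrands on both sides, including the factor $\mu/A$, are bounded by $CA^{-1}\exp(-c\operatorname{dist}(x,A\Gamma)^2)$. Points farther than $\Lambda$ from $A\Gamma$ contribute a tiny amount. Points within $C_1L$ of $A\Sigma$ contribute $O(A^{-1}\cdot A^{n-2}L)$. At all remaining points, if $C_1$ is large enough, (G) shows that the two integrands differ by a tiny amount.

### 5.2 The lower bound

Let $\xi^2=\Lambda+3\log\Lambda$ and $\Delta=2\pi/\xi$. Define a signed measure on $\mathbb R$ by
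$$\sigma=e^{-s^2/(2\Lambda^2)}\,\mathbf 1_{|s|\le L}\Big(\Delta\sum_{j\in\mathbb Z}\delta_{j\Delta}-ds\Big).$$
Removing the Gaussian factor and the truncation changes $\int\beta\,d\sigma$ by $O(\Lambda^{-2})$. Poisson summation therefore gives
$$\int\beta\,d\sigma=\sum_{j\ne0}\hat\beta(j\xi)+O(\Lambda^{-2})=\frac{\pi^2}{3\xi^2}+O(\Lambda^{-2}). \tag{20}$$
The truncation has a tiny effect on $\phi*\sigma$ in $L^2$. Without it, the Fourier transform of $\phi*\sigma$ is $\sqrt{2\pi}\,\Lambda e^{-k^2/2}\sum_{j\ne0}e^{-\Lambda^2(k-j\xi)^2/2}$. Hence
$$\|\phi*\sigma\|_2^2\le C\Lambda e^{-\xi^2}=CA^{-1}\Lambda^{-2}. \tag{21}$$

Choose a smooth function $0\le\chi\le1$ that equals $1$ at depth at least $L$ and $0$ at depth at most $L/2$, with $|\nabla^j\chi|\le CL^{-j}$ for $j=1,2$. Our input measure is
$$\nu=e^w\Big((1-\chi)\nu_A+\chi\,dx+\sum_W\mathbf 1_{W'}dx'\otimes\sigma\Big).$$
On each slab the bracket equals $dx'\otimes(ds+\sigma)$. So $\nu$ is nonnegative, and it has bounded mass in unit balls.

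The function $U_A$ vanishes on $\operatorname{supp}\nu_A$. By (6) and (14), it is tiny on $\operatorname{supp}\chi$. Thus $\int U_A\,d\nu$ is tiny. By (18)–(20),
$$\int b\,d\nu=\mu BA^{n-2}\Big(\frac12+\frac{\pi^2}{3\xi^2}\Big)+O(A^{n-2}\Lambda^{-2}). \tag{22}$$

It remains to bound $D(\phi*\nu\|\rho)\le\int(\phi*\nu-\rho)^2/\rho$. Write $\phi*\nu-\rho=R_1+R_2+R_3$, where
$$R_1=\phi*(e^w\nu_A)-\rho,\qquad R_2=\phi*\big(e^w\chi\,(dx-\nu_A)\big),\qquad R_3=\sum_W\phi*(e^w\mathbf 1_{W'}dx'\otimes\sigma).$$
Let $\mathcal N$ be the set of points that lie outside $AK$ or within $\Lambda^2$ of $A\Gamma$. Let $F$ be $e^w$ or $e^w\chi$, and let $\vartheta$ be a signed measure with bounded variation in unit balls. For $y\notin\mathcal N$, Taylor's formula gives
$$\phi*(F\vartheta)=F\,(\phi*\vartheta)+\nabla F\cdot\nabla(\phi*\vartheta)+O\Big(\sup_{B(y,\Lambda)}|\nabla^2F|\Big)+\text{tiny}. \tag{23}$$
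By (14), $p_A-1$ and $\nabla p_A$ are tiny at depth at least $\Lambda^2$.

*The term $R_1$.* By (7), $|R_1|\le CA^{-1}(1+d)p_A$ everywhere, where $d$ is the distance to $AK$. Off $\mathcal N$, (23) gives $R_1=O(A^{-2})$. Hence $\int R_1^2/\rho=O(A^{n-3}\Lambda^2)$.

*The terms $R_2,R_3$ at depth below $L/4$.* Here $t=\operatorname{dist}(y,\operatorname{supp}\chi)\ge\max(L/4,d)$. We have $|R_2|+|R_3|\le Ce^{-0.4t^2}$, while $\rho\ge ce^{-0.6t^2}$ by (6). The contribution is tiny.

*The term $R_2$ at depth at least $L/4$.* Here $\rho\ge c$ and $1-p_A$ is tiny. Since $e^w\chi$ is $C/L$-Lipschitz, $R_2=O(1/L)$. Off $\mathcal N$, (23) improves this to $O(L^{-2})$. The contribution is
$$O(A^{n-1}\Lambda^2L^{-2}+A^nL^{-4})=O(A^{n-3}\Lambda^6).$$

*The term $R_3$ at depth at least $L/4$.* Moving $e^w$ outside the convolution causes an error of squared $L^2$ norm $O(A^{-2}\cdot A^{n-1}\Lambda)$. The remaining convolution factorizes in $x'$ and $s$. By (21), its squared norm is $O(A^{n-2}\Lambda^{-2})$.

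Thus $D(\phi*\nu\|\rho)=O(A^{n-2}\Lambda^{-2})$. Since $\xi^{-2}=\Lambda^{-1}+O(\Lambda^{-2}\log\Lambda)$, equations (17) and (22) prove the lower bound in Proposition 7.

### 5.3 The upper bound

**Lemma 8.** For every $\xi\ge2\pi$ there is a real function $v$ on $\mathbb R$ with
$$\phi*v\ge\beta,\qquad\int v=\frac12+\frac{\pi^2}{3\xi^2},\qquad\|(1+|s|)v\|_2\le C\xi e^{\xi^2/2}.$$

*Proof.* We use the following odd entire function of exponential type $2\pi$, from the Beurling–Selberg theory [13]:
$$H(z)=\Big(\frac{\sin\pi z}\pi\Big)^2\Big(\sum_{j\ne0}\frac{\operatorname{sgn}j}{(z-j)^2}+\frac2z\Big).$$
For $s>0$, the partial fraction expansion of $\pi^2/\sin^2\pi s$ gives
$$1-H(s)=\Big(\frac{\sin\pi s}\pi\Big)^2\int_0^\infty e^{-st}\Big(t\coth\frac t2-2\Big)dt .$$
The last bracket lies between $0$ and $t^2/6$. Hence $\eta(s)=\frac12(|s|-sH(s))$ is continuous and nonnegative, is $O(s^{-2})$ at infinity, and vanishes on $\mathbb Z$.

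By the Paley–Wiener–Schwartz theorem, $sH(s)$ has spectrum in $[-2\pi,2\pi]$. So $\hat\eta(k)=-k^{-2}$ for $|k|\ge2\pi$. Poisson summation gives $\sum_j\hat\eta(2\pi j)=0$, and therefore $\int\eta=1/12$.

Put $\Delta=2\pi/\xi\le1$ and $u(s)=\beta(s)+\Delta\eta(s/\Delta)$. Then $u\ge\beta$ and $\int u=\frac12+\Delta^2/12$. Also $\|(1+|s|)u\|_2\le C$, so $\hat u$ is bounded in the Sobolev space $H^1$.

Define $v$ by $\hat v=e^{k^2/2}\hat u$, so that $\phi*v=u$. The function $\hat v$ is continuous and equals $-k^{-2}$ for $|k|\ge\xi$. Hence $\|\hat v\|_{H^1}\le C\xi e^{\xi^2/2}$, and the three assertions follow. ∎

Now take $\xi^2=\Lambda-7\log\Lambda$, so that $\|(1+|s|)v\|_2\le CA^{1/2}\Lambda^{-3}$. Put
$$V(y)=\frac\mu A\sum_WJ_W\,\mathbf 1_{W'}(y')\,v(s),\qquad\text{so that}\qquad\|V\|_2^2\le CA^{n-2}\Lambda^{-6}.$$

Let $\nu$ be the optimizer for $(AK,w)$, and let $p=\phi*\nu$. By Lemma 3, (19) applies to $\nu$. Both $p$ and $\rho$ are bounded, so $D(p\|\rho)\ge c\|p-\rho\|_2^2$. Use (17), then (19) with the convolved $k_W$, and then $\phi*v\ge\beta$. This gives
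$$\begin{aligned}M(AK,w)-\int\rho&\le\int Vp-c\|p-\rho\|_2^2+O(A^{n-2}\Lambda^{-2})\\&\le\int V\rho+C\|V\|_2^2+O(A^{n-2}\Lambda^{-2}).\end{aligned}$$

For $y'\in W'$ and all $s$, (14) and the boundedness of $\rho$ give
$$|\rho(y',s)-e^{w(y',0)}|\le C\min(1,|s|/L)+\text{tiny}.$$
By the Cauchy–Schwarz inequality,
$$\int|v|\min(1,|s|/L)\,ds\le2L^{-1/2}\|sv\|_2\le C\Lambda^{-2}.$$
Together with (18), these estimates give
$$\int V\rho=\mu BA^{n-2}\Big(\frac12+\frac{\pi^2}{3\xi^2}\Big)+O(A^{n-2}\Lambda^{-2}).$$
Again $\xi^{-2}=\Lambda^{-1}+O(\Lambda^{-2}\log\Lambda)$. This completes the proof of Proposition 7. ∎

## 6. Proof of Theorem 2

The problem (1) is concave, and it is strictly feasible because $\mathcal E(0)=0<\alpha$. Lagrange duality and (3) give
$$\mathsf C(A)=n\log\frac A{\sqrt{2\pi e}}+\min_{\mu\ge0}\mathcal F_A(\mu),\qquad\mathcal F_A(\mu)=\mu\alpha+\log\big(A^{-n}M(AK,w)\big).$$
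The function $\mathcal F_A$ is convex. By Lemma 6 and Proposition 7, uniformly for bounded $\mu$,
$$\mathcal F_A=F_0+\frac{F_1}A+\frac{F_2}{A^2}+\frac{F_3}{A^2\log A}+O\Big(\frac{\log\log A}{A^2\log^2A}\Big). \tag{24}$$

All the $F_j$ are smooth. The derivative $F_0''$ is the variance of $\mathcal E$ under the density $f/a_0$ on $K$, so it is positive. Also $F_0'(0)=\alpha-\alpha_{\rm th}$, and $F_0'(\mu)\to\alpha$ as $\mu\to\infty$. For $\alpha\le\alpha_{\rm th}$ there is thus a unique $\mu_*\ge0$ with $F_0'(\mu_*)=0$. It is positive exactly when $\alpha<\alpha_{\rm th}$.

By convexity and (24), for large $A$ the minimum of $\mathcal F_A$ is attained in $[0,\mu_*+1]$. On that interval, the explicit part of (24) is minimized at $\mu_*+t/A$ with $t$ bounded. Its value there is
$$F_0+\frac{F_1}A+\frac{F_2+F_1't+\frac12F_0''t^2}{A^2}+\frac{F_3}{A^2\log A}+O(A^{-3}),$$
with all functions evaluated at $\mu_*$. Minimize over $t\in\mathbb R$ if $\mu_*>0$, and over $t\ge0$ if $\mu_*=0$. This proves both expansions.

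Finally, suppose that $\mu_*>0$ and $F_3(\mu_*)=0$. Then there are no walls, so $\mathcal E(z)=\lambda\cdot z$ on $K$ for some $\lambda$. In particular $\lambda\cdot\mathsf h_j=\mathcal E(\mathsf h_j)\le1$ for all $j$.

Take a vector $u$ that is orthogonal to no nonzero column. The vertex $\sum_{u\cdot\mathsf h_j>0}\mathsf h_j$ of $K$ can be produced only by setting $x_j=1$ for all $j$ in this sum. Hence
$$\sum_{u\cdot\mathsf h_j>0}(1-\lambda\cdot\mathsf h_j)=0 .$$
Applying this to $u$ and to $-u$ shows that $\lambda\cdot\mathsf h_j=1$ for every nonzero column. ∎
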